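\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\ME}{\operatorname{ME}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\w}{\vec{w}}

\title[Resource consistency along two cuts]{Resource consistency under unknown overlaps:\\ two cuts suffice, and symmetry is rarely needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

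\begin{abstract}
A resource must be divided among agents whose individual proportions are known and whose overlaps are not. Abraham and Avraham-Re'em (2026) characterized the maximum-entropy rule by efficiency, symmetry, nullity, and resource consistency. The last axiom asks that the allocation be reproduced when the resource is cut along the association of any agent.

\smallskip

We prove that two cuts suffice, however the two agents are chosen in each problem, and that one cut does not. When the full-information benchmark divides each unit in proportion to fixed weights, two arbitrary cuts determine the rule if and only if the weights satisfy the triangle inequalities.

\smallskip

We then allow arbitrary benchmarks. For a monotone benchmark, three cuts determine the rule if and only if no agent has absolute priority over two others or yields absolute priority to two others. Outside a set of benchmarks of lower dimension, with no symmetry or monotonicity assumed, the only resource consistent rule is the average of the benchmark over the maximum-entropy overlap model. There are exceptions even among benchmarks that give every associated agent a positive share.
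\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

Suppose that each unit of a divisible resource is associated with one or more of \(N\) agents. We are told the proportion \(w_i\) associated with each agent \(i\), and nothing about how these parts intersect. The simple claims problem of \citet{ONeill} has this form. So does the museum-pass problem of \citet{GZ} when each museum reports only its number of visitors.

\smallskip

\citet{AA} introduced an axiom for such problems, called \emph{resource consistency}. They proved that, together with efficiency, symmetry and nullity, it singles out the \emph{max-entropy rule}, which takes the overlap model of maximal entropy and divides each unit equally among its agents. Their axiom imposes one equation for each agent, and symmetry serves to fix equal division as the full-information benchmark. In applications the benchmark may be unequal. For instance, museums may split the price of a pass in proportion to their ticket prices, and some claimants may be senior to others.

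\begin{prob}
How many of the equations of resource consistency are needed to determine the rule? For which full-information benchmarks do they determine it?
\end{prob}

\subsection{Consistency along few cuts}

Fix \(N\geq3\), and put \([N]=\{1,\dotsc,N\}\) and
\[\Omega_N=\big\{\w\in[0,1]^N:\textstyle\sum_i w_i\geq1\big\}.\]
A \emph{rule} is a map \(R:\Omega_N\to[0,1]^N\). It is \emph{efficient} if \(\sum_iR_i(\w)=1\), \emph{symmetric} if \(w_i=w_j\) implies \(R_i(\w)=R_j(\w)\), \emph{anonymous} if it commutes with permutations of the agents, and \emph{null} if \(w_i=0\) implies \(R_i(\w)=0\).

\smallskip

Call agent \(j\) \emph{partial} at \(\w\) if \(0<w_j<1\). The \emph{cut} along a partial agent \(j\) with \emph{factor} \(x\geq0\) produces the two vectors
\[(1,x\w_{-j})\quad\text{and}\quad(0,x^*\w_{-j}),\qquad x^*=\frac{1-xw_j}{1-w_j}.\]
Here the first entry is placed in coordinate \(j\), and the other coordinates of \(\w\) are rescaled. The factor is \emph{admissible} if both vectors lie in \(\Omega_N\). The cut along \(j\) is \emph{consistent} for \(R\) at \(\w\) if some admissible \(x\) satisfies
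\begin{equation}\label{eq:cut}
R(\w)=w_jR(1,x\w_{-j})+(1-w_j)R(0,x^*\w_{-j}).
\end{equation}

\begin{defn}
A rule is \emph{\(m\)-cut consistent} if at every \(\w\in\Omega_N\) the cuts along at least \(m\) partial agents are consistent, or along all of them if there are fewer than \(m\).
\end{defn}

The agents and their factors may depend on \(\w\) in any way. Resource consistency is the case \(m=N\).

\begin{mainthm}[see Theorem~\ref{thm:equal}]\label{main:equal}
The max-entropy rule is the only efficient, symmetric, null, two-cut consistent rule. With one cut in place of two, uniqueness fails even among anonymous and continuous rules.
\end{mainthm}

\subsection{Weighted benchmarks}

A \emph{benchmark} \(\phi\) assigns to every nonempty \(T\subseteq[N]\) a probability vector \(\phi(T)\in\RR^N\) supported in \(T\). It says how to divide a unit associated with exactly the members of \(T\). The benchmarks form a product of simplices, denoted by \(\mathcal B_N\). A rule \emph{extends} \(\phi\) if \(R(\mathbf 1_T)=\phi(T)\) for all nonempty \(T\). Thus every efficient null rule extends exactly one benchmark.

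\smallskip

An overlap model for \(\w\) is the law of a random nonempty set \(S\subseteq[N]\) with \(\PP(i\in S)=w_i\) for all \(i\). Let \(\PP^*_{\w}\) be the model of maximal entropy. The \emph{max-entropy extension} of \(\phi\) is
\[\ME^\phi(\w)=\EE_{\PP^*_{\w}}[\phi(S)].\]
It is efficient, null and resource consistent (\S\ref{sct:coupling}), so the question is whether there are other consistent extensions. For \emph{weighted benchmarks} there is an exact threshold.

\begin{mainthm}[see Theorem~\ref{thm:weighted}]\label{main:weighted}
Let \(\lambda_1,\dotsc,\lambda_N>0\) and \(\phi_i(T)=\lambda_i/\sum_{l\in T}\lambda_l\) for \(i\in T\). Then \(\ME^\phi\) is the only two-cut consistent extension of \(\phi\) if and only if
\begin{equation}\label{eq:triangle}
\lambda_l\leq\lambda_j+\lambda_k\quad\text{for all distinct }j,k,l.
\end{equation}
For arbitrary weights, the cuts along two partial agents of largest weights determine the extension.
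\end{mainthm}

\subsection{General benchmarks}

A benchmark is \emph{monotone} if \(\phi_i(T')\leq\phi_i(T)\) whenever \(i\in T\subseteq T'\). In a triple \(\{j,k,l\}\), agent \(l\) is \emph{first} if \(\phi_l(\{j,l\})=\phi_l(\{k,l\})=1\), and \emph{last} if both of these shares are \(0\). A triple is \emph{ranked} if it has a first or a last agent. Weighted benchmarks are monotone and have no ranked triples.

\begin{mainthm}[see Theorem~\ref{thm:monotone}]\label{main:monotone}
For a monotone benchmark \(\phi\), the rule \(\ME^\phi\) is the only three-cut consistent extension if and only if no triple is ranked.
\end{mainthm}

Under full resource consistency, monotonicity can be dropped for almost all benchmarks. Call \(\phi\) \emph{positive} if \(\phi_i(T)>0\) whenever \(i\in T\).

\begin{mainthm}[see Theorem~\ref{thm:generic} and Example~\ref{exm:positive}]\label{main:generic}
For every \(\phi\) outside a semialgebraic subset of \(\mathcal B_N\) of lower dimension, \(\ME^\phi\) is the only resource consistent extension of \(\phi\). Uniqueness holds for every positive benchmark when \(N=3\), and fails for some positive benchmark when \(N=4\).
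\end{mainthm}

We do not identify the exceptional set exactly. We also leave open whether every positive benchmark has only one \emph{continuous} resource consistent extension.

\subsection{Related literature}

\subsubsection{Resource consistency}
The closest work is \citet{AA}, whose Theorem~1 is strengthened by Theorem~\ref{main:equal}. The model, the axiom, the formula for \(\PP^*_{\w}\) and its behavior under cuts are theirs. Their uniqueness proof is an induction on the support, and we use the same induction. Its main step compares the signs of differences between three factors (their Lemma~4.5 and Appendix~A.1), and the sufficiency part of Theorem~\ref{main:monotone} adapts that comparison. Signs alone cannot handle two cuts, since they behave in the same way for all weights, including those that violate \eqref{eq:triangle}. We use a quantitative inequality instead (Lemma~\ref{lem:key}).

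\subsubsection{Consistency and benchmarks}
Consistency with respect to subgroups of agents characterizes the Talmud rule among the extensions of the contested garment rule \citep{AM}, and it leads to entropy maximization in the assignment problems of \citet{Moulin}. The vector \(\EE_\PP[\phi(S)]\) for a weighted benchmark is a weighted Shapley value \citep{KS} of the game \(T\mapsto\PP(S\subseteq T)\). Monotone benchmarks are the cross-monotonic methods, in the sense of \citet{MS}, for sharing a unit cost.

\subsubsection{Conditioned Bernoulli variables}
The proof of Lemma~\ref{lem:key} uses the familiar description of weighted Shapley values by exponential clocks. It also uses a coupling of independent indicators conditioned on their sum. Monotonicity under such conditioning goes back to \citet{Efron}; see \citet{BBKM} for conditioning on a lower bound, and \citet{PP} for couplings that change at most one coordinate. We include a short proof of the version needed here.

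\subsection{Organization}

Section~\ref{sct:cuts} reduces uniqueness to a question about intersections of curves. Section~\ref{sct:two} treats two cuts, Section~\ref{sct:monotone} treats monotone benchmarks, and Section~\ref{sct:generic} treats general ones. Appendix~\ref{app:ineq} proves the inequality used in Section~\ref{sct:two}, and Appendix~\ref{app:rank} contains the rank computation used in Section~\ref{sct:generic}. Table~\ref{tab:notation} lists the main notation.

\section{Cuts of the max-entropy extension}\label{sct:cuts}

\subsection{The max-entropy coupling}\label{sct:coupling}

Given \(\w\), let \(J=\{i:w_i>0\}\) be its support. For nonempty \(I\subseteq J\), put \(z_I=1/\max_{i\in I}w_i\). For \(0\leq z\leq z_I\), let \(U^I_z\) be the random subset of \(I\) that contains each \(i\) independently with probability \(zw_i\). Define the polynomials
\[A_I(z)=\prod\nolimits_{i\in I}(1-zw_i),\qquad h_I(z)=\frac{1-A_I(z)}{z}.\]
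With \(h_\emptyset=0\), they satisfy
\begin{equation}\label{eq:hrec}
h_I(z)=w_i+(1-zw_i)h_{I\setminus\{i\}}(z),\quad i\in I.
\end{equation}
Hence \(h_I\) is positive and nonincreasing on \([0,z_I]\), and strictly decreasing there if \(|I|\geq2\).

\smallskip

If \(\sum_iw_i>1\), the \emph{overlap factor} \(c_{\w}\) is the unique solution of \(h_J(c)=1\) in \((0,1]\). If \(\sum_iw_i=1\), we set \(c_{\w}=0\), so that \(h_J(c_{\w})=1\) in this case too. We use the convention \(0^0=1\).

\begin{prop}[{\citealp[Thm.~3.2 and Prop.~3.3]{AA}}]\label{prop:AA}
Let \(\w\in\Omega_N\) and \(c=c_{\w}\). The overlap model of maximal entropy is unique, and
\begin{equation}\label{eq:Pstar}
\PP^*_{\w}(S=T)=c^{|T|-1}\prod\nolimits_{i\in T}w_i\prod\nolimits_{i\notin T}(1-cw_i),\quad T\neq\emptyset.
\end{equation}
For every partial agent \(j\), the factor \(c\) is admissible, and
\[\PP^*_{\w}(\,\cdot\mid j\in S)=\PP^*_{(1,c\w_{-j})},\qquad\PP^*_{\w}(\,\cdot\mid j\notin S)=\PP^*_{(0,c^*\w_{-j})}.\]
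\end{prop}

The last assertion is stated there for \(\sum_iw_i>1\). It is immediate when \(\sum_iw_i=1\), since \(S\) is then a singleton. Taking expectations shows that \(\ME^\phi\) is resource consistent, with all factors equal to \(c_{\w}\). Formula \eqref{eq:Pstar} says that, given \(i\in S\), the other agents \(l\) belong to \(S\) independently with probabilities \(c_{\w}w_l\). If some coordinate of \(\w\) is \(1\), then all the events \(\{l\in S\}\) are independent.

\subsection{Reduction to curves}

Call \(\w\) \emph{interior} if \(|J|\geq3\) and \(\max_iw_i<1<\sum_iw_i\). If \(|J|\geq3\), \(\vec r\in(0,1)^J\) and \(Z=1-\prod_{i\in J}(1-r_i)\), then \(\vec r/Z\), extended by zeros, is interior and has overlap factor \(Z\).

\smallskip

At an interior vector, \(0<c_{\w}<1\) and \(\PP^*_{\w}\) charges every nonempty subset of \(J\). By Proposition~\ref{prop:AA}, the coordinates of \(c_{\w}^*\w_{-j}\) are then less than \(1\) and their sum exceeds \(1\). Thus admissibility of \(c_{\w}\) is \emph{stable}: it survives small changes of the factor and of \((w_i)_{i\in J}\).

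\smallskip

For interior \(\w\), \(j\in J\) and admissible \(x\), define
\[\QQ_{j,x}=w_j\PP^*_{(1,x\w_{-j})}+(1-w_j)\PP^*_{(0,x^*\w_{-j})},\qquad\Gamma_j(x)=\EE_{\QQ_{j,x}}[\phi(S)].\]
Then \(\QQ_{j,x}\) is an overlap model for \(\w\). We regard \(\Gamma_j\) as a curve, with coordinates \(\Gamma_{j,i}\). All these curves pass through \(\Gamma_j(c_{\w})=\ME^\phi(\w)\).

\begin{lem}\label{lem:reduction}
Let \(\phi\) be a benchmark and \(m\geq1\).
\begin{enumerate}
\item Let \(R\neq\ME^\phi\) be a one-cut consistent extension of \(\phi\). Then there is an interior \(\w\) such that \(R(\w)\neq\ME^\phi(\w)\), and \(R(\w)\) lies on \(\Gamma_j\) for every \(j\) whose cut is consistent for \(R\) at \(\w\).
\item If at some interior vector \(m\) of the curves have a common point other than the value of \(\ME^\phi\), then \(\phi\) has a second efficient, null, \(m\)-cut consistent extension.
\end{enumerate}
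\end{lem}

\begin{proof}
(1) If some coordinate of \(\w\) is \(1\), admissibility gives \(x\leq1\) and \(x^*\leq1\), hence \(x=x^*=1\). Induction on the number of partial agents shows that \(R=\ME^\phi\) at all such vectors. Now choose \(\w\) of minimal support with \(R(\w)\neq\ME^\phi(\w)\). The two rules agree on both parts of every cut of \(\w\), so \eqref{eq:cut} reads \(R(\w)=\Gamma_j(x)\). If \(|J|=2\), the only positive coordinate of \(x^*\w_{-j}\) must be \(1\). If \(\sum_iw_i=1\), then \(1-xw_j=x^*\sum_{i\neq j}w_i\geq1\). In either case there is just one admissible factor, namely \(c_{\w}\), which would give \(R(\w)=\ME^\phi(\w)\). Hence \(\w\) is interior.

\smallskip

(2) Let \(\w^0\) be the vector and \(J^0\) its support. Change \(\ME^\phi\) at \(\w^0\) alone, to the given common point. Then \(m\) cuts are consistent at \(\w^0\). At another vector \(\w\), the cut along \(j\) with factor \(c_{\w}\) remains consistent unless its second part is \(\w^0\). In that case \(\w\) has support \(J^0\cup\{j\}\) and no coordinate equal to \(1\), and the cuts along the \(|J^0|\geq m\) members of \(J^0\) remain consistent.
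\end{proof}

\subsection{Comparison of two cuts}

Let \(\w\) be interior, let \(x\) be admissible for \(j\in J\), and put \(\vec u=(0,x^*\w_{-j})\). The \emph{companion} of \(x\) is \(b=x^*c_{\vec u}\). Admissibility gives \(xw_j<1\), and \(xw_i,bw_i\leq1\) for \(i\neq j\). The equation for \(c_{\vec u}\) is \(x^*h_{J\setminus\{j\}}(b)=1\), that is,
\begin{equation}\label{eq:Z}
Z_j=1,\quad\text{where}\quad Z_j=w_j+(1-xw_j)h_{J\setminus\{j\}}(b).
\end{equation}
If \(b=x\), then \eqref{eq:hrec} gives \(h_J(x)=1\). Therefore
\begin{equation}\label{eq:fixed}
b=x\quad\Longrightarrow\quad x=c_{\w}.
\end{equation}

Take a second agent \(k\in J\), with an admissible factor \(y\) and its companion \(d\), and define \(Z_k\) in the same way. Put \(I=J\setminus\{j,k\}\). All of \(x,y,b,d\) lie in \([0,z_I]\). By \eqref{eq:hrec},
\[Z_j=w_j+w_k-xw_jw_k+(1-xw_j)(1-bw_k)h_I(b).\]
Subtracting the corresponding expression for \(Z_k\) gives the polynomial identity
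\begin{equation}\label{eq:mass}
\begin{aligned}
Z_j-Z_k={}&h_I(b)\big[w_k(1-xw_j)(y-b)+w_j(1-yw_k)(d-x)\big]\\
&+(1-yw_k)(1-dw_j)\big(h_I(b)-h_I(d)\big)-w_jw_k(x-y).
\end{aligned}
\end{equation}

Define the polynomials
\[G_k(z)=\EE\,\phi_k\big(\{k\}\cup U^I_z\big),\qquad K_k(z)=\EE\,\phi_k\big(\{j,k\}\cup U^I_z\big),\]
\[F_k(z)=\EE\,\phi_k\big(\{k\}\cup U^{J\setminus\{k\}}_z\big)=zw_jK_k(z)+(1-zw_j)G_k(z),\]
and define \(G_j,K_j,F_j\) by exchanging \(j\) and \(k\). For a polynomial \(F\), write
\[\nabla F(u,v)=\frac{F(u)-F(v)}{v-u},\qquad\nabla F(u,u)=-F'(u).\]
This is symmetric in \(u,v\), and it is nonnegative where \(F\) is nonincreasing.

\begin{lem}\label{lem:two}
We have
\begin{equation}\label{eq:shares}
\Gamma_{k,k}(y)=w_kF_k(y),\qquad\Gamma_{j,k}(x)=w_k\big[F_k(x)+(1-xw_j)\big(G_k(b)-G_k(x)\big)\big].
\end{equation}
The vectors \(\Gamma_j(x)\) and \(\Gamma_k(y)\) agree in coordinates \(k\) and \(j\) if and only if
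\begin{align}
(1-xw_j)\big(G_k(b)-G_k(y)\big)&=w_j(x-y)\big[G_k(y)-K_k(y)+x\nabla K_k(x,y)\big],\label{eq:k}\\
(1-yw_k)\big(G_j(x)-G_j(d)\big)&=w_k(x-y)\big[G_j(x)-K_j(x)+y\nabla K_j(x,y)\big].\label{eq:j}
\end{align}
If these equations hold with \(x=y\), and \(G_j\) or \(G_k\) is strictly decreasing on \([0,z_I]\), then \(x=y=c_{\w}\).
\end{lem}

\begin{proof}
Agent \(k\) receives \(F_k(y)\) on the first part of his own cut and nothing on the second. On the two parts of the cut along \(j\), he receives \(xw_kK_k(x)\) and \(x^*w_kG_k(b)\), by \eqref{eq:Pstar}. Hence
\[\Gamma_{j,k}(x)=w_k\big[xw_jK_k(x)+(1-xw_j)G_k(b)\big],\]
which proves \eqref{eq:shares}. Equating the two shares of \(k\) gives
\[(1-xw_j)\big(G_k(b)-G_k(y)\big)=w_j\big[(x-y)G_k(y)-xK_k(x)+yK_k(y)\big].\]
This is \eqref{eq:k}, and \eqref{eq:j} is symmetric. Under the last hypothesis, these equations give \(b=x\) or \(d=y\), and \eqref{eq:fixed} applies.
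\end{proof}

\subsection{Three agents}\label{sct:three}

Suppose that \(J=\{j,k,l\}\). Write \(\alpha_{ii'}=\phi_i(\{i,i'\})\) and \(\beta_i=\phi_i(J)\). Then \(h_I=w_l\) is constant, and
\[G_k(z)=1-zw_l\alpha_{lk},\qquad K_k(z)=\alpha_{kj}-zw_l(\alpha_{kj}-\beta_k).\]
Equations \eqref{eq:k} and \eqref{eq:j} become
\begin{equation}\label{eq:linear}
\begin{aligned}
w_l\alpha_{lk}(1-xw_j)(y-b)&=w_j(x-y)\big[\alpha_{jk}-yw_l\alpha_{lk}+(x+y)w_l(\alpha_{kj}-\beta_k)\big],\\
w_l\alpha_{lj}(1-yw_k)(d-x)&=w_k(x-y)\big[\alpha_{kj}-xw_l\alpha_{lj}+(x+y)w_l(\alpha_{jk}-\beta_j)\big].
\end{aligned}
\end{equation}
For any numbers satisfying \eqref{eq:linear}, substitution in \eqref{eq:mass} gives
\begin{equation}\label{eq:triple}
\alpha_{lj}\alpha_{lk}(Z_j-Z_k)=w_jw_k(x-y)\big[\Delta-(x+y)w_lC_l\big],
\end{equation}
where
\begin{align*}
\Delta&=\alpha_{jk}\alpha_{lj}+\alpha_{kj}\alpha_{lk}-\alpha_{lj}\alpha_{lk}=\alpha_{jk}\alpha_{kl}\alpha_{lj}+\alpha_{kj}\alpha_{jl}\alpha_{lk},\\
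C_l&=\alpha_{lj}\alpha_{lk}-\alpha_{lj}(\alpha_{kj}-\beta_k)-\alpha_{lk}(\alpha_{jk}-\beta_j).
\end{align*}
The second expression for \(\Delta\) shows that it is symmetric in the three agents, is nonnegative, and vanishes exactly when the triple is ranked.

\section{Characterization by two cuts}\label{sct:two}

\subsection{Two curves meet only once}

In this section \(\phi\) is a weighted benchmark, and \(\lambda(T)=\sum_{i\in T}\lambda_i\). Fix a nonempty \(I\subseteq J\), and omit it from \(A_I\), \(h_I\) and \(U_z^I\). For \(a>0\), put
\begin{equation}\label{eq:g}
g_a(z)=\EE\Big[\frac{a}{a+\lambda(U_z)}\Big]=\int_0^\infty ae^{-at}\prod\nolimits_{i\in I}\big(1-zw_i(1-e^{-\lambda_it})\big)\,dt.
\end{equation}
A product of nonnegative decreasing affine functions is convex. Thus \(g_a\) is convex and strictly decreasing on \([0,z_I]\). Define
\[D_a(u,v)=g_a(u)-ag_1(u)+av\nabla g_1(u,v),\qquad\varepsilon_a(s,u)=\frac{\nabla g_a(s,u)}{h(s)}.\]
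For \(0<a<1\) we have \(g_a>ag_1\), so \(D_a>0\). The following inequality is proved in Appendix~\ref{app:ineq}.

\begin{lem}\label{lem:key}
Suppose that \(\lambda_i\leq1\) for all \(i\in I\). Let \(0<a<1\) and \(0\leq s<u\leq z_I\), and let \(v=s\) or \(u<v\leq z_I\). Then
\[\frac{D_a(u,v)}{\varepsilon_a(s,u)}\geq(1-a)A(u)+a\big(1-A(v)\big),\]
with strict inequality if \(A(u)>0\).
\end{lem}

\begin{prop}\label{prop:two}
Let \(\w\) be interior, and let \(j,k\in J\) be distinct agents with \(\lambda_l\leq\lambda_j+\lambda_k\) for all \(l\in J\). If \(\Gamma_j(x)\) and \(\Gamma_k(y)\) agree in coordinates \(j\) and \(k\), then \(x=y=c_{\w}\).
\end{prop}

\begin{proof}
Scale the weights so that \(\lambda_k=a\) and \(\lambda_j=1-a\), and take \(I=J\setminus\{j,k\}\). Then \(\lambda_i\leq1\) on \(I\), and
\[G_k=g_a,\quad K_k=ag_1,\quad G_j=g_{1-a},\quad K_j=(1-a)g_1.\]
By Lemma~\ref{lem:two}, it suffices to show that \(x=y\). By symmetry, suppose that \(x>y\). Equations \eqref{eq:k} and \eqref{eq:j} read
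\begin{equation}\label{eq:weighted}
\begin{aligned}
(1-xw_j)(y-b)\nabla g_a(b,y)&=w_j(x-y)D_a(y,x),\\
(1-yw_k)(d-x)\nabla g_{1-a}(x,d)&=w_k(x-y)D_{1-a}(x,y).
\end{aligned}
\end{equation}
The right-hand sides are positive, so
\[0\leq b<y<x<d\leq z_I.\]
In \eqref{eq:mass}, the left-hand side is zero and the middle term is nonnegative. Drop that term, substitute \eqref{eq:weighted}, and divide by \(w_jw_k(x-y)\). We obtain
\[1\geq\frac{h(b)D_a(y,x)}{\nabla g_a(b,y)}+\frac{h(b)D_{1-a}(x,y)}{\nabla g_{1-a}(x,d)}\geq\frac{D_a(y,x)}{\varepsilon_a(b,y)}+\frac{D_{1-a}(x,y)}{\varepsilon_{1-a}(y,x)}.\]
The second step uses \(h(b)\geq h(y)\) and the convexity bound \(\nabla g_{1-a}(x,d)\leq\nabla g_{1-a}(y,x)\).

\smallskip

Apply Lemma~\ref{lem:key} to the first term with \((s,u,v)=(b,y,x)\). Apply it to the second with \((s,u,v)=(y,x,y)\) and with \(1-a\) in place of \(a\). Since \(y<z_I\), we have \(A(y)>0\), and therefore
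\[1>(1-a)A(y)+a\big(1-A(x)\big)+aA(x)+(1-a)\big(1-A(y)\big)=1,\]
a contradiction.
\end{proof}

\subsection{The characterizations}

We can now prove Theorems~\ref{main:weighted} and~\ref{main:equal}.

\begin{thm}\label{thm:weighted}
A weighted benchmark \(\phi\) has a unique two-cut consistent extension if and only if \eqref{eq:triangle} holds. For arbitrary weights, a one-cut consistent extension equals \(\ME^\phi\) if at every interior vector the cuts along two partial agents of largest weights are consistent.
\end{thm}

\begin{proof}
Both uniqueness statements follow from Lemma~\ref{lem:reduction}(1) and Proposition~\ref{prop:two}.

\smallskip

Conversely, suppose that \(\lambda_l>\lambda_j+\lambda_k=1\), and take \(J=\{j,k,l\}\). In the notation of \S\ref{sct:three},
\[\frac{\Delta}{\alpha_{lj}\alpha_{lk}}=\frac{2\lambda_j\lambda_k}{\lambda_l},\qquad\frac{C_l}{\alpha_{lj}\alpha_{lk}}=\frac{2\lambda_j\lambda_k}{1+\lambda_l}.\]
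Put \(r_j=r_k=1/2\) and \(r_l=(1+\lambda_l)/(2\lambda_l)<1\). For small \(\delta>0\), take \(x=1+\delta\) and \(y=1-\delta\), and define \(b,d\) by \eqref{eq:linear} with \(\vec r\) in place of \(\w\). Since \((x+y)r_lC_l=\Delta\), identity \eqref{eq:triple} shows that \(Z_j\) and \(Z_k\), computed with \(\vec r\), have a common value \(Z\). As \(\delta\to0\), we have \(b,d\to1\) and \(Z\to1-\prod_{i\in J}(1-r_i)\).

\smallskip

Now put \(\w=\vec r/Z\). For small \(\delta\), this vector is interior, and the factors \(Zx\) for \(j\) and \(Zy\) for \(k\) are admissible by stability. Replacing \((\vec r,x,y,b,d)\) by \((\w,Zx,Zy,Zb,Zd)\) preserves \eqref{eq:linear} and divides \(Z_j,Z_k\) by \(Z\). Equation \eqref{eq:Z} is a nondegenerate linear equation in the companion, so the companions are \(Zb\) and \(Zd\). By Lemma~\ref{lem:two}, the vectors \(\Gamma_j(Zx)\) and \(\Gamma_k(Zy)\) agree in coordinates \(j,k\). Both are probability vectors supported in \(J\), so they are equal.

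\smallskip

The functions \(F_j,F_k\) are strictly decreasing, and at least one of \(Zx,Zy\) differs from \(c_{\w}\). By \eqref{eq:shares}, the common point is not \(\ME^\phi(\w)\). Lemma~\ref{lem:reduction}(2) gives a second extension.
\end{proof}

\begin{thm}\label{thm:equal}
Let \(\phi\) be equal division. Then \(\ME^\phi\) is the only efficient, symmetric, null, two-cut consistent rule. There is a different rule that is efficient, anonymous, null, continuous and one-cut consistent.
\end{thm}

\begin{proof}
An efficient, symmetric, null rule extends equal division, and equal weights satisfy \eqref{eq:triangle}. The rule \(\ME^\phi\) is anonymous by \eqref{eq:Pstar}. This proves the first assertion.

\smallskip

The rule \(\ME^\phi\) is also continuous. Indeed, along a sequence tending to \(\w\), every limit point of the overlap factors solves \(h_J(c)=1\) in \([0,1]\). It thus equals \(c_{\w}\), unless \(\w\) is a unit vector, and in that case \eqref{eq:Pstar} does not depend on \(c\).

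\smallskip

Choose a small closed ball \(B\) of interior vectors with \(w_1>\dotsb>w_N>0\). By stability, there is a continuous function \(\delta\not\equiv0\) on \(B\), vanishing on its boundary, such that \(c_{\w}+\delta(\w)\) is admissible for agent \(1\). Put \(R(\w)=\Gamma_1(c_{\w}+\delta(\w))\) on \(B\). Extend \(R\) by anonymity to the permuted copies of \(B\), which are disjoint, and put \(R=\ME^\phi\) elsewhere. Each part of a cut has a coordinate in \(\{0,1\}\), so it lies outside these balls. Hence \(R\) has all the stated properties. It differs from \(\ME^\phi\) because \(F_1\) is strictly decreasing.
\end{proof}

\section{Monotone benchmarks}\label{sct:monotone}

For monotone benchmarks, a third cut allows a comparison of signs in the manner of \citet[Lemma~4.5]{AA}.

\begin{thm}\label{thm:monotone}
A monotone benchmark has a unique three-cut consistent extension if and only if it has no ranked triple.
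\end{thm}

\begin{proof}
Suppose that no triple is ranked, and that three curves have a common point at an interior \(\w\). By Lemma~\ref{lem:reduction}(1), it suffices to show that one of the three factors is \(c_{\w}\).

\smallskip

By monotonicity, the polynomials \(F_k\) and \(G_k\) are nonincreasing, and they equal \(1\) at \(0\). We have \(\phi_k(J)<1\), since otherwise \(k\) would be first in a triple. So \(F_k\) is nonconstant, and hence strictly decreasing. For two of the cuts, with factors \(x\) for \(j\) and \(y\) for \(k\), formula \eqref{eq:shares} gives
\[F_k(y)-F_k(x)=(1-xw_j)\big(G_k(b)-G_k(x)\big).\]
Thus \(y<x\) implies \(b<x\), and \(y>x\) implies \(b>x\). No factor can therefore lie strictly between the other two, and so two factors coincide, say those of \(j\) and \(k\). If both \(G_j\) and \(G_k\) were constant, every \(l\in J\setminus\{j,k\}\) would be last in \(\{j,k,l\}\). Hence one of them is strictly decreasing, and Lemma~\ref{lem:two} shows that the common factor is \(c_{\w}\).

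\smallskip

Conversely, let \(J=\{j,k,l\}\) be ranked, and let \(\w\) be interior with support \(J\). For an overlap model, write \(p_T=\PP(T\subseteq S)\). By inclusion--exclusion,
\begin{equation}\label{eq:IE}
p_{jk}+p_{jl}+p_{kl}-p_J=w_j+w_k+w_l-1.
\end{equation}
If \(l\) is last, monotonicity gives \(\phi(J)=\phi(\{j,k\})\). The expected shares of \(j\) and \(k\) are then \(w_j-\alpha_{kj}p_{jk}\) and \(w_k-\alpha_{jk}p_{jk}\). If \(l\) is first, monotonicity gives \(\phi_l(J)=1\). Then \(l\) receives \(w_l\), and by \eqref{eq:IE} agent \(j\) receives
\[w_j-p_{jl}-\alpha_{kj}(p_{jk}-p_J)=\text{constant}+\alpha_{kj}p_{kl}-\alpha_{jk}p_{jl}.\]
In both cases the allocation is an injective affine function of a single quantity
\[\sigma=\theta_{jk}p_{jk}+\theta_{jl}p_{jl}+\theta_{kl}p_{kl},\]
whose coefficients are independent of \(\w\) and not all zero. So the three curves lie on one line.

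\smallskip

Under \(\QQ_{j,x}\) we have \(p_{jk}=xw_jw_k\), \(p_{jl}=xw_jw_l\) and \(p_J=x^2w_jw_kw_l\). By \eqref{eq:IE}, with \(\vec r=c_{\w}\w\),
\[\frac{c_{\w}}{w_j}\,\frac{d\sigma}{dx}\Big|_{x=c_{\w}}=(\theta_{jk}-\theta_{kl})r_k+(\theta_{jl}-\theta_{kl})r_l+2\theta_{kl}r_kr_l.\]
This is a nonzero polynomial in \(\vec r\), and the same holds for the other two cuts. Since \(\vec r\) ranges over \((0,1)^J\), we can choose \(\w\) so that all three derivatives are nonzero. Each curve then covers a neighborhood of \(\ME^\phi(\w)\) in the line, and Lemma~\ref{lem:reduction}(2) applies.
\end{proof}

\section{General benchmarks}\label{sct:generic}

\subsection{Uniqueness for almost every benchmark}

On supports of size three, monotonicity is not needed.

\begin{prop}\label{prop:three}
Let \(\phi\) be any benchmark, and let \(\w\) be an interior vector whose support is a triple that is not ranked. Then \(\ME^\phi(\w)\) is the only common point of the three curves.
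\end{prop}

\begin{proof}
Let \((x_i)_{i\in J}\) be factors giving a common point. Suppose that \(x_j=x_k\) for two agents. The third agent is not last, so \(G_j\) or \(G_k\) is strictly decreasing, and Lemma~\ref{lem:two} gives \(x_j=c_{\w}\).

\smallskip

Otherwise the factors are distinct, and \eqref{eq:triple} gives \((x_j+x_k)w_lC_l=\Delta>0\) for each labeling \(J=\{j,k,l\}\). Since \((x_j+x_k)w_l\leq2\), we get \(C_l\geq\Delta/2\) for all three agents. We show that \(\sum_lC_l=\Delta\), which is a contradiction.

\smallskip

Consider a random tournament on \(J\) in which \(i\) beats \(i'\) with probability \(\alpha_{ii'}\), independently for the three pairs. It is cyclic with probability \(\Delta\). Otherwise exactly one agent wins twice and exactly one loses twice. In \(\sum_lC_l\), the terms \(\alpha_{lj}\alpha_{lk}\) thus add up to \(1-\Delta\), and the terms \(\alpha_{lj}\alpha_{kj}+\alpha_{lk}\alpha_{jk}\) add up to \(2(1-\Delta)\). Each \(\beta_k\) has coefficient \(\alpha_{lj}+\alpha_{jl}=1\). Hence \(\sum_lC_l=(1-\Delta)-2(1-\Delta)+1=\Delta\).
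\end{proof}

For larger supports we count dimensions. Fix \(J\) with \(|J|\geq4\). Let \(\mathcal X_J\) be the set of pairs \((\w,\vec x)\) in which \(\w\) is interior with support \(J\), and \(x_j\neq c_{\w}\) is an admissible factor for each \(j\in J\). The overlap factor is a semialgebraic function of \(\w\), so \(\mathcal X_J\) is semialgebraic. For a fixed \((\w,\vec x)\), the condition
\begin{equation}\label{eq:system}
\Gamma_j(x_j)=\Gamma_k(x_k)\quad\text{for all }j,k\in J
\end{equation}
is a system of affine equations in \(\phi\in\mathcal B_N\). Its \emph{rank} is the rank of its linear part on the space of directions of \(\mathcal B_N\). The next lemma is proved in Appendix~\ref{app:rank}.

\begin{lem}\label{lem:rank}
The set \(\mathcal X_J\) is a finite union of semialgebraic sets \(\mathcal X\) such that the rank of \eqref{eq:system} exceeds \(\dim\mathcal X\) at every point of \(\mathcal X\).
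\end{lem}

\begin{thm}\label{thm:generic}
There is a semialgebraic set \(\mathcal E\subseteq\mathcal B_N\) with \(\dim\mathcal E<\dim\mathcal B_N\) such that \(\ME^\phi\) is the only resource consistent extension of each \(\phi\notin\mathcal E\). For \(N=3\), the set \(\mathcal E\) contains no positive benchmark.
\end{thm}

\begin{proof}
We use two standard facts on semialgebraic sets \citep{BCR}. A projection of a semialgebraic set is semialgebraic and has no larger dimension. The dimension of a semialgebraic set is at most the dimension of a projection plus the largest dimension of a fiber.

\smallskip

For each set \(\mathcal X\) in Lemma~\ref{lem:rank}, consider the triples \((\w,\vec x,\phi)\in\mathcal X\times\mathcal B_N\) that satisfy \eqref{eq:system}. Every nonempty fiber over \(\mathcal X\) has dimension less than \(\dim\mathcal B_N-\dim\mathcal X\). So this set of triples, and its projection to \(\mathcal B_N\), have dimension less than \(\dim\mathcal B_N\). Let \(\mathcal E\) be the union of these projections, over all \(J\) and \(\mathcal X\), together with the benchmarks that have a ranked triple. The latter lie on the relative boundary of \(\mathcal B_N\) and are not positive.

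\smallskip

Suppose that \(\phi\) has a second resource consistent extension. By Lemma~\ref{lem:reduction}(1), at some interior \(\w\) all the curves share a point other than \(\ME^\phi(\w)\). None of the corresponding factors is \(c_{\w}\). If \(|J|\geq4\), then \(\phi\) lies in one of the projections. If \(|J|=3\), then \(J\) is ranked by Proposition~\ref{prop:three}. In both cases \(\phi\in\mathcal E\).
\end{proof}

\subsection{A positive benchmark with two extensions}

Proposition~\ref{prop:three} suggests that every positive benchmark might have a unique resource consistent extension. This fails for four agents.

\begin{exm}\label{exm:positive}
Let \(N=4\). Let \(\phi\) be invariant under the exchanges \(1\leftrightarrow2\) and \(3\leftrightarrow4\), let it divide equally within every pair, and put
\[\phi(\{1,3,4\})=\big(\tfrac{14}{19},0,\tfrac5{38},\tfrac5{38}\big),\quad\phi(\{1,2,3\})=\big(\tfrac3{14},\tfrac3{14},\tfrac47,0\big),\quad\phi([4])=\big(f,f,\tfrac12-f,\tfrac12-f\big).\]
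The number \(f\in(1/4,1/3)\) is chosen below. Take \(\w=(4/5,4/5,4/5,4/5)\). Use the factor \(x=15/14\) for agents \(1,2\), and the factor \(y=15/16\) for agents \(3,4\).

\smallskip

The cut along agent \(1\) has parts \((1,6/7,6/7,6/7)\) and \((0,4/7,4/7,4/7)\). The second part has overlap factor \(7/8\), so \(xw_i=6/7\) and \(bw_i=1/2\). For the pair \(\{1,2\}\), and in the variable \(r=4z/5\), we have \(G_2=1-r+\frac{14}{19}r^2\). This equals \(13/19\) at both \(r=6/7\) and \(r=1/2\). Since \(F_1=F_2\), formula \eqref{eq:shares} shows that agents \(1\) and \(2\) have equal shares in \(\Gamma_1(x)\). By the symmetries of \(\phi\), it follows that \(\Gamma_1(x)=\Gamma_2(x)\), and this vector has the form \((s,s,\frac12-s,\frac12-s)\).

\smallskip

The cut along agent \(3\) has parts \((3/4,3/4,1,3/4)\) and \((1,1,0,1)\), so \(yw_i=3/4\) and \(dw_i=1\). For the pair \(\{3,4\}\), we have \(G_4=1-r+\frac47r^2\), which equals \(4/7\) at both \(r=3/4\) and \(r=1\). Thus \(\Gamma_3(y)=\Gamma_4(y)\), and this vector has the same form.

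\smallskip

It remains to match the first coordinates, which are given by
\[\frac{\Gamma_{1,1}(x)}{w_1}=\frac1{343}\Big(10+36\cdot\frac{155}{133}+216f\Big),\qquad\frac{\Gamma_{3,1}(y)}{w_1}=\frac3{64}\Big(\frac{446}{133}+9f\Big)+\frac3{56}.\]
At \(f=1/4\), the first is below \(0.31\) and the second is above it. At \(f=1/3\), the first is above \(0.36\) and the second is below it. So for some \(f\in(1/4,1/3)\), all four cuts give the same point.

\smallskip

The function \(F_1\) is the mean of the decreasing sequence \(1,\frac12,\frac{155}{399},f\) at a binomial index with parameters \((3,r)\), so it is strictly decreasing. Since \(x>1>c_{\w}\), the common point differs from \(\ME^\phi(\w)\). Lemma~\ref{lem:reduction}(2) with \(m=4\) gives a second efficient, null, resource consistent extension.
\end{exm}

\appendix

\section{The inequality for two cuts}\label{app:ineq}

Here we prove Lemma~\ref{lem:key}. Let \(U\) be a random subset of a finite set with independent inclusions, and put \(\tau_m=\PP(|U|\geq m)\) for \(m\in\mathbb Z\). The sequence \((\tau_m)\) is obtained from \((\mathbf 1_{\{m\leq0\}})\) by convolutions with Bernoulli laws. Convolution preserves log-concavity \citep[see][]{SW}, so \(\tau_{m+1}/\tau_m\) is nonincreasing as long as \(\tau_m>0\).

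\begin{lem}\label{lem:couple}
If \(\tau_{m+1}>0\), the conditional laws of \(U\) given \(|U|\geq m\) and given \(|U|\geq m+1\) have a coupling \((V,V')\) with \(V\subseteq V'\) and \(|V'\setminus V|\leq1\).
\end{lem}

\begin{proof}
We use induction on the ground set, the empty case being trivial. Fix an element \(i\), with inclusion probability \(p\), and let \(\tau'_m=\PP(|U\setminus\{i\}|\geq m)\). By log-concavity,
\[\PP\big(i\in U\bigm||U|\geq m\big)=\frac{p\tau'_{m-1}}{p\tau'_{m-1}+(1-p)\tau'_m}\]
does not decrease when \(m\) is replaced by \(m+1\). Couple the two indicators of \(i\) monotonically. If they agree, the two conditions on the remaining elements have consecutive thresholds, and the induction hypothesis applies. If they differ, both thresholds are \(m\), and the remaining elements can be chosen identically.
\end{proof}

From now on assume that \(0<\lambda_i\leq1\) for \(i\in I\). Give each \(i\in I\) an exponential clock of rate \(\lambda_i\), and add a reference clock of rate \(a>0\), all independent. For \(T\subseteq I\), let \(n_t\) be the number of clocks in \(T\) that have rung by time \(t\). The probability that exactly \(m\) of them ring before the reference clock is
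\begin{equation}\label{eq:pi}
\pi^a_m(T)=\int_0^\infty ae^{-at}\PP(n_t=m)\,dt.
\end{equation}
It vanishes for \(m>|T|\), and \(\pi_0^a(T)=a/(a+\lambda(T))\).

\begin{lem}\label{lem:clocks}
For \(m\geq0\), \(T\subseteq I\), \(i\in I\setminus T\) and \(\rho\geq1\),
\[\pi^\rho_{m+1}(T)\leq\pi^\rho_m(T)\qquad\text{and}\qquad\pi^1_{m+1}(T\cup\{i\})\leq\pi^1_m(T).\]
The first inequality also holds for \(T=I\).
\end{lem}

\begin{proof}
The probability of an order of ringing is the product, over its positions, of the rate in that position divided by the total rate in that and all later positions. Exchange the reference clock, of rate \(\rho\), with the clock \(l\) just before it. This multiplies the probability by \((\rho+L)/(\lambda_l+L)\geq1\), where \(L\) is the total rate after both. The exchange is injective, which proves the first inequality. For the second, put \(\rho=1+\lambda_i\) and condition on clock \(i\) in \eqref{eq:pi}:
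\begin{align*}
\pi^1_{m+1}(T\cup\{i\})&=\int_0^\infty e^{-t}\big[(1-e^{-\lambda_it})\PP(n_t=m)+e^{-\lambda_it}\PP(n_t=m+1)\big]dt\\
&=\pi^1_m(T)-\rho^{-1}\big(\pi^\rho_m(T)-\pi^\rho_{m+1}(T)\big)\leq\pi^1_m(T).\qedhere
\end{align*}
\end{proof}

Let \(T'\) be obtained from \(T\) by deleting each element independently with probability \(q\). The reference clock precedes all clocks of \(T'\) exactly when all its predecessors in \(T\) are deleted. Hence
\begin{equation}\label{eq:thin}
\EE\Big[\frac a{a+\lambda(T')}\Big]=\sum\nolimits_{m\geq0}q^m\pi_m^a(T).
\end{equation}
Fix a \emph{base point} \(u\in(0,z_I]\), and put \(\bar\pi^a_m=\EE\,\pi^a_m(U_u)\) and \(\tau_m=\PP(|U_u|\geq m)\). For \(z=(1-q)u\), this deletion turns \(U_u\) into \(U_z\). So \(g_a(z)=\sum_{m\geq0}q^m\bar\pi^a_m\) and \(A(z)=\EE\,q^{|U_u|}\), and therefore
\begin{equation}\label{eq:expand}
u\nabla g_a(z,u)=\sum\nolimits_{m\geq1}q^{m-1}\bar\pi^a_m,\qquad uh(z)=\sum\nolimits_{m\geq1}q^{m-1}\tau_m.
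\end{equation}
By Lemmas~\ref{lem:couple} and~\ref{lem:clocks}, the ratio \(\bar\pi^1_m/\tau_m=\EE[\pi^1_m(U_u)\mid|U_u|\geq m]\) is nonincreasing as long as \(\tau_m>0\). Log-concavity gives \(\tau_{m+n+1}\tau_1\leq\tau_{m+1}\tau_{n+1}\). Together they yield
\begin{equation}\label{eq:coeff}
\bar\pi^1_{m+n+1}\,\tau_1\leq\bar\pi^1_{m+1}\,\tau_{n+1},\qquad m,n\geq0.
\end{equation}
This remains true when \(\tau_{m+n+1}=0\), since the left-hand side then vanishes.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write \(\varepsilon_a=\varepsilon_a(s,u)\) and \(\varepsilon_1=\varepsilon_1(s,u)\), and put
\[\delta=\max\{\varepsilon_a-\varepsilon_1,0\},\qquad\nu(L)=\frac{1-a}{(a+L)(1+L)},\qquad\bar\nu=\EE\big[\nu(\lambda(U_u))\bigm|U_u\neq\emptyset\big].\]
We establish three estimates.

\smallskip

\emph{First estimate:} \(\varepsilon_1(v,u)\geq\varepsilon_1\). This is trivial for \(v=s\), so let \(s<u<v\). For this estimate only, take \(v\) as the base point, and write \(s=(1-p)v\) and \(u=(1-q)v\). Then
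\[v\nabla g_1(s,u)=\sum\nolimits_{m\geq1}\bar\pi^1_m\frac{p^m-q^m}{p-q}=\sum\nolimits_{m,n\geq0}q^mp^n\bar\pi^1_{m+n+1},\qquad vh(v)=\tau_1.\]
By \eqref{eq:coeff} and \eqref{eq:expand}, we get \(\nabla g_1(s,u)h(v)\leq\nabla g_1(u,v)h(s)\), as required.

\smallskip

\emph{Second estimate:} \((1-a)(1-\varepsilon_a)>a\delta\). From here on the base point is \(u\), and \(s=(1-q)u\). For \(m\geq1\),
\[\pi^a_m(T)-a\pi^1_m(T)=\int_0^\infty a(e^{-at}-e^{-t})\PP(n_t=m)\,dt<1-a,\]
and the left-hand side vanishes for \(|T|<m\). Thus \(\bar\pi^a_m-a\bar\pi^1_m\leq(1-a)\tau_m\), strictly for \(m=1\). By \eqref{eq:expand}, \(\varepsilon_a<1-a+a\varepsilon_1\). This rearranges to \((1-a)(1-\varepsilon_a)>a(\varepsilon_a-\varepsilon_1)\). Also \(\varepsilon_1\leq1\), since \(\bar\pi^1_m\leq\tau_m\). Hence \(\varepsilon_a<1\), which covers the case \(\delta=0\).

\smallskip

\emph{Third estimate:} \(\bar\nu\geq\delta\). Obtain \(U_s\) from \(U_u\) by deletion, and put \(L=\lambda(U_u)\) and \(L'=\lambda(U_s)\leq L\). Since \(\frac1{1+L}-\frac a{a+L}=L\nu(L)\),
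\[qu\,\nabla(g_a-g_1)(s,u)=\EE\big[L\nu(L)-L'\nu(L')\big].\]
The function \((1+L)\nu(L)\) is decreasing, so
\[L\nu(L)-L'\nu(L')\leq\nu(L)\Big(L-L'\,\frac{1+L}{1+L'}\Big)=\nu(L)\Big(\frac{1+L}{1+L'}-1\Big).\]
Given \(U_u=T\), formula \eqref{eq:thin} and Lemma~\ref{lem:clocks} show that the last bracket has expectation
\[\sum\nolimits_{m\geq1}q^m\frac{\pi^1_m(T)}{\pi^1_0(T)}\leq\sum\nolimits_{m=1}^{|T|}q^m.\]
Since \(\nu\) is decreasing, Lemma~\ref{lem:couple} gives \(\EE[\nu(L)\mathbf 1_{\{|U_u|\geq m\}}]\leq\bar\nu\tau_m\) for \(m\geq1\). Therefore
\[u\nabla(g_a-g_1)(s,u)\leq\bar\nu\sum\nolimits_{m\geq1}q^{m-1}\tau_m=\bar\nu\,uh(s).\]
This says that \(\varepsilon_a-\varepsilon_1\leq\bar\nu\), and the estimate follows because \(\bar\nu>0\).

\smallskip

To finish, note that \(\frac a{a+L}-\frac a{1+L}=a\nu(L)\), that \(a\nu(0)=1-a\), and that \(vh(v)=1-A(v)\). Hence
\[D_a(u,v)=(1-a)A(u)+a\big(1-A(u)\big)\bar\nu+a\big(1-A(v)\big)\varepsilon_1(v,u).\]
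By the first estimate, \((1-A(v))(\varepsilon_a-\varepsilon_1(v,u))\leq\delta\). It follows that
\begin{align*}
D_a(u,v)-\varepsilon_a\big[(1-a)A(u)+a(1-A(v))\big]
\geq{}&A(u)\big[(1-a)(1-\varepsilon_a)-a\delta\big]\\
&+a\big(1-A(u)\big)(\bar\nu-\delta).
\end{align*}
By the second and third estimates, this is nonnegative, and it is positive when \(A(u)>0\).
\end{proof}

\section{The rank of the consistency equations}\label{app:rank}

Here we prove Lemma~\ref{lem:rank}. Put \(n=|J|\geq4\), so that \(\dim\mathcal X_J\leq2n\). Fix \((\w,\vec x)\in\mathcal X_J\), write \(\QQ_j=\QQ_{j,x_j}\), and let \(b_j\) be the companion of \(x_j\). The numbers \(b_j,x_j\) are nonnegative, and they are distinct by \eqref{eq:fixed}. We may thus define
\[\omega_j=\frac1{(1-x_jw_j)(b_j^{n-2}-x_j^{n-2})},\qquad M_p=\sum\nolimits_{j\in J}\omega_jx_j^p.\]
Note that \(\omega_j\) depends only on \(\w\) and \(x_j\). By \eqref{eq:Pstar}, for nonempty \(T\subseteq J\),
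\begin{equation}\label{eq:moments}
\frac{\QQ_j(T\subseteq S)}{\prod_{i\in T}w_i}=x_j^{|T|-1}+\mathbf 1_{\{j\notin T\}}(1-x_jw_j)\big(b_j^{|T|-1}-x_j^{|T|-1}\big).
\end{equation}

\subsection{Linear relations among the equations}

The system \eqref{eq:system} consists of \(n-1\) differences of vectors, each lying in the sum-zero subspace of \(\RR^J\). Its rank is therefore \((n-1)^2-\kappa\), where \(\kappa\) is the dimension of the space of relations among the linear parts.

\smallskip

A linear functional on these differences has the form \(\sum_{j,k}\theta^k_j\Gamma_{j,k}(x_j)\). Here each \(\theta^k\in\RR^J\) has sum zero, and the family \((\theta^k)_{k\in J}\) is determined up to adding a common vector. The functional is independent of \(\phi\) exactly when, for every \(T\), the number \(\sum_j\theta^k_j\QQ_j(S=T)\) is the same for all \(k\in T\). In that case, for \(k\neq l\), the vector \(\eta=\theta^k-\theta^l\) satisfies
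\begin{equation}\label{eq:eta}
\sum\nolimits_j\eta_j=0,\qquad\sum\nolimits_j\eta_j\QQ_j(T\subseteq S)=0\quad\text{whenever }\{k,l\}\subseteq T\subseteq J.
\end{equation}
Taking \(T=J\setminus\{i\}\) with \(i\neq k,l\), and using \eqref{eq:moments}, we get
\begin{equation}\label{eq:codim}
\sum\nolimits_j\eta_jx_j^{n-2}+\eta_i/\omega_i=0.
\end{equation}
So \(\eta\) is proportional to \(\omega\) outside \(\{k,l\}\). With \(e_k\) denoting the unit vectors, we can write
\[\theta^k-\theta^l=t_{kl}\,\omega+s_{kl}e_k-s_{lk}e_l.\]
Since \(n\geq4\), the vectors \(\omega,e_k,e_l,e_m\) are linearly independent for distinct \(k,l,m\). Summing around this triangle gives \(s_{kl}=s_{km}\) and \(t_{kl}+t_{lm}+t_{mk}=0\). Hence
\[\theta^k-\theta^l=(t_k-t_l)\,\omega+s_ke_k-s_le_l\]
for vectors \(s,t\in\RR^J\), with \(t\) taken modulo constants. The relation is determined by \((s,t)\). Substitute this expression in the first equation of \eqref{eq:eta}, in \eqref{eq:codim}, and in \eqref{eq:eta} with \(T=J\). The result is that
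\begin{equation}\label{eq:st}
s_kv_k+t_k\xi\quad\text{does not depend on }k,
\end{equation}
where
\[v_k=\big(1,x_k^{n-2},x_k^{n-1}\big),\qquad\xi=\big(M_0,M_{n-2}+1,M_{n-1}\big).\]
By the first coordinate, \(s\) is determined by \(t\) and one further number, so \(\kappa\leq n\). For \(n\geq5\), the rank is then at least \((n-1)^2-n>2n\). This proves the lemma for \(n\geq5\).

\subsection{Four agents}

Let \(n=4\). The rank is \(9-\kappa\), and \(\dim\mathcal X_J\leq8\). We partition \(\mathcal X_J\) according to the value of \(\kappa\), the equalities among the \(x_j\), and the set of \(k\) with \(\xi\in\RR v_k\). The pieces are semialgebraic, and we show that each has dimension at most \(8-\kappa\).

\smallskip

\emph{Case 1: \(\xi\notin\RR v_k\) for every \(k\).} Then \(\xi\neq0\), and each \(v_k\) is nonzero modulo \(\xi\). By \eqref{eq:st}, any one coordinate of \(s\) determines \(s\), and then \(t\). So \(\kappa\leq1\), and there is nothing to prove if \(\kappa=0\). If \(\kappa=1\), then in a nonzero relation all \(s_k\) are nonzero, and the four vectors \(v_k\) lie in a plane through the origin. The four numbers \(x_k\) are then roots of a nonzero polynomial of degree at most three. Two of them coincide, and the piece has dimension at most \(7\).

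\smallskip

\emph{Case 2: \(\xi\in\RR v_k\) for some \(k\).} Then \(\xi=M_0v_k\), that is,
\[\sum\nolimits_j\omega_j(x_j^2-x_k^2)=-1,\qquad\sum\nolimits_j\omega_j(x_j^3-x_k^3)=0.\]
By the first equation, \(x_l\neq x_k\) for some \(l\). Given \(\w\) and \((x_j)_{j\neq l}\), these equations determine their two terms with \(j=l\), and hence the ratio \((x_l^2+x_lx_k+x_k^2)/(x_l+x_k)\). This leaves at most two values for \(x_l\). So the piece has dimension at most \(8-\mu\), where \(\mu=|\{j:x_j=x_k\}|\). It remains to prove that \(\kappa\leq\mu\).

\smallskip

If \(\xi\neq0\), reduce \eqref{eq:st} modulo \(\xi\). This gives \(s_j=0\) whenever \(x_j\neq x_k\). Since \(s\) determines \(t\), we get \(\kappa\leq\mu\).

\smallskip

If \(\xi=0\), then \eqref{eq:st} gives \(s=0\), because \(v_k\) and \(v_l\) are independent. Put \(\sigma_j=x_j+b_j>0\), so that \(\omega_j(1-x_jw_j)(b_j-x_j)=1/\sigma_j\). For distinct \(i,m\), equation \eqref{eq:eta} with \(\eta=\theta^i-\theta^m\) and \(T=\{i,m\}\) becomes
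\[(t_i-t_m)(\gamma_i+\gamma_m)=0,\qquad\text{where}\quad\gamma_i=\frac12\Big(M_1+\sum\nolimits_j\frac1{\sigma_j}\Big)-\frac1{\sigma_i}.\]
Thus \(t\) is constant on each component of the graph whose edges are the pairs with \(\gamma_i+\gamma_m\neq0\). If \(\kappa\geq2\), there are at least three components. Every agent then belongs to a triple without edges, which forces \(\gamma=0\). Consequently all \(\sigma_j\) have a common value \(\sigma\), and \(M_1=-2/\sigma\). Also \(M_2=-1\), since \(\xi=0\). Using \(b_j^2-x_j^2=\sigma(\sigma-2x_j)\), we find
\[\sum\nolimits_j\frac{x_j}{1-x_jw_j}=\sum\nolimits_j\omega_jx_j\,\sigma(\sigma-2x_j)=\sigma^2M_1-2\sigma M_2=0.\]
All terms on the left are nonnegative, so all \(x_j\) vanish, contrary to \(M_2=-1\). Hence \(\kappa\leq1\leq\mu\), and the proof of Lemma~\ref{lem:rank} is complete.\qed

\begin{table}[ht]
\centering
\small
\begin{tabular}{ll}
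\toprule
Notation & Meaning\\
\midrule
\(\phi\), \(\mathcal B_N\) & A benchmark, and the set of all benchmarks.\\
\(J\), \(c_{\w}\) & The support and the overlap factor of \(\w\).\\
\(\PP^*_{\w}\), \(\ME^\phi\) & The max-entropy overlap model, and the max-entropy extension of \(\phi\).\\
\(x,y\) and \(b,d\) & The factors of the cuts along \(j,k\), and their companions.\\
\(\QQ_{j,x}\), \(\Gamma_j(x)\) & The overlap model and the allocation produced by a cut.\\
\(U^I_z\) & The random subset of \(I\) with independent inclusion probabilities \(zw_i\).\\
\(A_I(z)\), \(h_I(z)\) & \(\PP(U^I_z=\emptyset)\) and \(\PP(U^I_z\neq\emptyset)/z\).\\
\(\nabla F(u,v)\) & \((F(u)-F(v))/(v-u)\).\\
\bottomrule
\end{tabular}
\caption{Main notation.}
\label{tab:notation}
\end{table}

\end{document}
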